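\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{inst}[thm]{Instruction}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\X}{\mathfrak{X}_K}
\newcommand{\trn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A Short Construction of $C(K)$ Calkin Algebras}
\author{Claude}
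\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B07, 46B25, 46B28, 46J10}

\begin{abstract}
A short, self-contained proof is given of Motakis' theorem that $C(K)$ is isometrically a Calkin algebra whenever $K$ is compact and metrizable. The underlying Bourgain-Delbaen space is designed so that one elementary estimate replaces the basic inequality and the auxiliary mixed-Tsirelson space of the Argyros-Haydon method.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathcal{L}(X)$ and $\mathcal{K}(X)$ stand for the bounded and the compact operators on a Banach space $X$. The quotient $\Cal(X)=\mathcal{L}(X)/\mathcal{K}(X)$ is named after Calkin, who studied it for Hilbert space (\cite{C}). Argyros and Haydon showed in \cite{AH} that it can be one-dimensional, by joining the $\mathscr{L}_\infty$-spaces of Bourgain and Delbaen (\cite{BD}) to the methods of Gowers and Maurey (\cite{GM}). Their construction led to representations, as Calkin algebras, of the convolution algebra $\ell_1(\N_0)$ (Tarbard, \cite{T}) and of $C(K)$ for countable compact metric $K$ (Motakis, Puglisi, and Zisimopoulou, \cite{MPZ}). Motakis then removed the countability assumption. This paper gives a simpler proof of his theorem.

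\begin{thmA}[Motakis, \cite{M}]\label{main}
For every non-empty compact metric space $K$ there is a Bourgain-Delbaen $\mathscr{L}_\infty$-space $\X$ of Argyros-Haydon type, with a conditional Schauder basis $(d_\ga)_\ga$, for which the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item Each member of $\mathcal{L}(\X)$ is the sum of a bounded diagonal operator and a compact operator.
\item There is an isomorphism of Banach algebras $\Psi:C(K)\to\Cal(\X)$.
\item For a suitable equivalent norm on $\X$, the map $\Psi$ is an isometry.
\end{enumerate}
\end{thmA}

The proof in \cite{M} adds two constraints, one on weights and one on distances in $K$, to the Argyros-Haydon construction. They serve to make diagonal operators bounded. The upper estimates that exclude all other operators are imported from \cite[Sections 5 and 6]{AH}. These pass through an auxiliary mixed-Tsirelson space, a basic inequality that compares the two spaces, and further estimates for exact pairs and dependent sequences.

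Subsequent work has realized other algebras, including reflexive ones (Motakis and Pelczar-Barwacz, \cite{MP}) and bounded inverse limits of finite dimensional ones (Liu and Shen, \cite{LS}). The latter paper also relies on a basic inequality. Its algebras are dual spaces, so they include no infinite dimensional separable $C(K)$. By a different method, Wang and Zhu obtained in \cite{WZ} a reflexive space with one-dimensional Calkin algebra.

The main point of the present proof is that a stricter constraint on weights yields the upper estimates directly. The auxiliary space and the basic inequality are replaced by Lemma \ref{cut}, whose proof takes a few lines. There are three further simplifications. First, the space is built one coordinate at a time, without an ambient space, nets in $K$, or interval projections in its definition, and its coding function is $\xi\mapsto2\xi$. Second, a single statement, Proposition \ref{local scalar}, controls both the diagonal and the off-diagonal behaviour of an operator. Third, the isometry follows from one inequality for Lipschitz functions, with no change of metric on $K$. Only textbook functional analysis is assumed. In particular, no result of \cite{AH} or \cite{M} is used without proof.

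The overall strategy remains that of those two papers. From \cite{M} come the labelling of coordinates by points of $K$, the metric constraint, the diagonal operators $\hat\phi$, the function $\varphi_T$, and the use of semigroups to renorm. From \cite{AH} come the evaluation analysis, the compactness criterion, and the two-step argument with even and odd weights. That argument descends from Maurey and Rosenthal (\cite{MR}), Schlumprecht (\cite{S}), and \cite{GM}. Saturation under constraints is due to Odell and Schlumprecht (\cite{OS}). Argyros and Motakis applied it to Bourgain-Delbaen spaces in \cite{AM1} and introduced its version for weights in \cite{AM2}. More specific attributions accompany the statements.

Section \ref{heuristic} explains the idea and Section \ref{space} defines $\X$. The embedding $\Psi$ is constructed in Section \ref{diagonal}. In Section \ref{impact}, Theorem \ref{main} is deduced from two theorems about arbitrary operators, which are proved in Sections \ref{estimates} and \ref{operators}. Section \ref{extra} records two by-products.

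Scalars are complex, although every argument is also valid over the reals. Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Throughout, $(K,\rho)$ is a non-empty compact metric space and $K_0$ is a countable dense subset of it.

\section{Heuristic explanation of the construction}\label{heuristic}

This section is motivation and is not used in the proofs. Apart from some coefficient functionals, the functionals that norm $\X$ have the form
\[
f=\frac{1}{m_h}(f_1+\cdots+f_a),\qquad a\le m_h^2,
\]
where the $f_r$ are successive and $h$ is called the index of $f$. Each $f_r$ is a coefficient functional or has an index exceeding all the coordinates that precede it in $f$.

Let $x$ be supported after a large integer $q$. The $f_r$ that end before $q$ vanish on $x$. At most one $f_r$ straddles $q$, and it contributes at most $\|x\|/m_h$ to $f(x)$. All later $f_r$ are coefficient functionals or have index above $q$. If such functionals are bounded by $\delta$ on $x$, then $|f(x)|$ is at most $\|x\|/m_h$ plus a multiple of $\delta$. The term $\|x\|/m_h$ can be absorbed when the supremum over $f$ is taken. Thus the $f_r$ never have to be decomposed further, and it is this repeated decomposition that ordinarily calls for a basic inequality.

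The same division into three kinds of terms handles diagonal operators. The $f_r$ carry labels in $K$ that approach each other rapidly. Hence, on the terms after $q$, multiplication by a Lipschitz function is almost multiplication by a scalar, and the straddling term is again absorbed.

\section{The Bourgain-Delbaen space $\X$}\label{space}

\subsection{The coordinates}
For $h\in\N_0$ define
\[
m_0=16,\qquad m_{h+1}=m_h^4,\qquad n_h=m_h^2.
\]
The members of $\N$ will be called \emph{nodes}. For a scalar sequence $x$ put $e_\ga^*(x)=x(\ga)$. Each node $\ga$ will receive an \emph{index} $h(\ga)\in\N_0$, an \emph{age}, a \emph{location} $\kappa(\ga)\in K_0$, a \emph{tolerance} $\tau(\ga)>0$, and a functional $d_\ga^*$.

Once a node $\eta$ has received these, it carries two \emph{test functionals}, $e_\eta^*$ and $d_\eta^*$. Both have location $\kappa(\eta)$, and their \emph{levels} are
\[
\ell(e_\eta^*)=h(\eta),\qquad \ell(d_\eta^*)=\eta.
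\]
They are treated as distinct symbols even if they agree as functionals. A pair $(\xi,f)$ of a node and a test functional is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*),leftmargin=32pt]
\item\label{A1} $\age(\xi)<n_{h(\xi)}$,
\item\label{A2} $\ell(f)>\xi$ and, when $h(\xi)$ is odd, $f=e_\eta^*$ with $h(\eta)=2\xi$, and
\item\label{A3} $\rho(\kappa(f),\kappa(\xi))<\tau(\xi)$.
\end{enumerate}

\begin{inst}\label{instruction}
The nodes are treated in increasing order, each in one of two ways.
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item Given $(h,t)\in\N_0\times K_0$ with $h<\ga$, the node $\ga$ may be made a \emph{root} with data $(h,t)$. This means
\[
h(\ga)=h,\quad\age(\ga)=0,\quad\kappa(\ga)=t,\quad\tau(\ga)=2^{-h},\quad d_\ga^*=e_\ga^*.
\]
\item Given an admissible pair $(\xi,f)$ involving only nodes below $\ga$, the node $\ga$ may be made a \emph{successor} with data $(\xi,f)$. This means
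\begin{gather*}
h(\ga)=h(\xi),\quad\age(\ga)=\age(\xi)+1,\quad\kappa(\ga)=\kappa(f),\quad\tau(\ga)=2^{-\xi},
\end{gather*}
and that $d_\ga^*$ is defined by
\begin{equation}\label{step}
e_\ga^*=d_\ga^*+e_\xi^*+\frac{1}{m_{h(\ga)}}f.
\end{equation}
\end{enumerate}
List in advance the countably many formal pairs $(h,t)$, $(\xi,e_\eta^*)$, and $(\xi,d_\eta^*)$, repeating each infinitely often. Use the $\ga$'th entry as the data of $\ga$ if (a) or (b) permits it. Otherwise make $\ga$ a root of index $0$ with an arbitrary location.
\end{inst}

Consequently, \emph{every pair in $\N_0\times K_0$, and every admissible pair, is the data of infinitely many nodes}. This is standard bookkeeping, and a scheduling of this kind also appears in \cite{LS}.

The system $(d_\ga^*)$ is unit triangular with respect to $(e_\ga^*)$. Hence there are unique scalar sequences $d_\ga$ with $d_\eta^*(d_\ga)=\delta_{\eta,\ga}$. Supports always refer to this biorthogonal system:
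\[
\supp(x)=\{\ga:d_\ga^*(x)\ne0\},\qquad\supp(f)=\{\ga:f(d_\ga)\ne0\}.
\]
Write $x>q$, or $f>q$, if the support lies in $(q,\infty)$. By triangularity, $x>q$ if and only if $x(\ga)=0$ for all $\ga\le q$.

Let $\ga$ have index $h$ and age $a$. Tracing its data backwards gives nodes $\xi_0<\cdots<\xi_a=\ga$ of index $h$, where $\xi_0$ is a root and $\xi_r$ has data $(\xi_{r-1},f_r)$ for $1\le r\le a$. The list $(\xi_r,f_r)$ is the \emph{evaluation analysis} of $\ga$.

\begin{prop}\label{analysis}
In this notation $a\le n_h$, $h<\xi_0$, and
\begin{equation}\label{eval}
e_\ga^*=\sum_{r=0}^ad_{\xi_r}^*+\frac1{m_h}\sum_{r=1}^af_r.
\end{equation}
Moreover, $\supp(f_r)\subset(\xi_{r-1},\xi_r)$ and $\supp(e_\ga^*)\subset[\xi_0,\ga]$. A test functional $f$ carried by $\ga$ is supported in $[\ell(f),\ga]$, and it is a combination of $e_1^*,\ldots,e_\ga^*$ whose coefficients have absolute sum at most $3$.
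\end{prop}

\begin{proof}
The first two inequalities hold by construction, and iterating \eqref{step} gives \eqref{eval}. The other assertions follow by induction on $\ga$. For the supports use \eqref{eval} and $\ell(f_r)>\xi_{r-1}$. For the coefficients use \eqref{step} and $2+3/16\le3$.
\end{proof}

\subsection{Definition of $\X$}
For a scalar sequence $u$ and $q\in\N_0$ put
\[
P_qu=\sum_{\ga\le q}d_\ga^*(u)d_\ga.
\]
By triangularity, $P_qu$ depends only on $u|_{[1,q]}$ and agrees with $u$ on $[1,q]$. Part (i) below is the Bourgain-Delbaen estimate and part (ii) is the local weight estimate of \cite[Section 5]{AH}.

\begin{lem}\label{extension}
Let $u$ be a scalar sequence with $|u(\ga)|\le1$ for $\ga\le q$.
\begin{enumerate}[label=(\roman*),leftmargin=24pt]
\item $|(P_qu)(\ga)|\le2$ for every node $\ga$.
\item If $u$ vanishes at all nodes of index $h$, then $|(P_qu)(\ga)|\le6/m_h$ for every node $\ga$ of index $h$.
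\end{enumerate}
\end{lem}

\begin{proof}
Put $v=P_qu$. Both claims are clear for $\ga\le q$. Let $\ga>q$ have index $h$ and analysis $(\xi_r,f_r)$. If $\xi_0>q$ then $v(\ga)=0$. Otherwise $\xi_{r-1}\le q<\xi_r$ for some $r$, and Proposition \ref{analysis} gives
\[
v(\ga)=u(\xi_{r-1})+\frac{1}{m_h}f_r(v).
\]
If $|v|\le2$ at all nodes below $\ga$, then $|f_r(v)|\le6$ and $|v(\ga)|\le1+6/16$. This proves (i) by induction. In case (ii), $u(\xi_{r-1})=0$.
\end{proof}

Since $d_\ga=P_\ga\mathbf{1}_{\{\ga\}}$, one has $\|d_\ga\|_\infty\le2$. Define $\X$ as the closed linear span of $(d_\ga)_\ga$ in $\ell_\infty$, with the supremum norm. By Lemma \ref{extension}, $(d_\ga)_\ga$ is a Schauder basis of $\X$ whose projections satisfy $\|P_q\|\le2$. Put $Q_q=I-P_q$. Then $\|Q_q\|\le3$, and every test functional has norm at most $3$.

The maps $u|_{[1,q]}\mapsto P_qu$ are compatible extension operators of norm at most $2$ from $\ell_\infty^q$ onto the spans of $d_1,\ldots,d_q$. Thus $\X$ is a Bourgain-Delbaen $\mathscr{L}_{\infty,2}$-space. Its non-zero extension functionals $e_\xi^*+m_h^{-1}f$ have the Argyros-Haydon form, with bounded ages and with coding at the odd indices.

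\section{Diagonal operators and the embedding of $C(K)$}\label{diagonal}

Let $\phi$ be a Lipschitz function on $K$, with Lipschitz constant $\Lip(\phi)$. Define $\hat\phi$ on finitely supported vectors by $\hat\phi d_\ga=\phi(\kappa(\ga))d_\ga$, and put
\[
\|\phi\|_{(N)}=\|\phi\|_\infty+2^{-N}\Lip(\phi),\qquad N\in\N_0.
\]
These norms are submultiplicative, and they decrease to $\|\phi\|_\infty$ as $N\to\infty$.

\begin{prop}\label{bounded}
The map $\hat\phi$ extends to a bounded operator on $\X$, and $\|\hat\phi Q_N\|\le12\|\phi\|_{(N)}$ for all $N\in\N_0$.
\end{prop}

\begin{proof}
Let $x>N$ be finitely supported with $\|x\|\le1$. Since $Q_0=I$ and $\|Q_N\|\le3$, it suffices to prove $\|\hat\phi x\|\le4\|\phi\|_{(N)}$. Put $L=\Lip(\phi)$ and, for a test functional $f$,
\[
R(f)=f(\hat\phi x)-\phi(\kappa(f))f(x).
\]
Then $R(d_\eta^*)=0$ for every $\eta$. Let $\ga$ have index $h$, age $a$, and analysis $(\xi_r,f_r)$. Because $\kappa(f_r)=\kappa(\xi_r)$, repeated use of \eqref{step} gives
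\begin{equation}\label{defect}
R(e_\ga^*)=\sum_{r=0}^{a-1}c_r+\frac1{m_h}\sum_{r=1}^aR(f_r),
\end{equation}
where $c_r=\big(\phi(\kappa(\xi_r))-\phi(\kappa(\xi_{r+1}))\big)x(\xi_r)$. Set $\xi_{-1}=h$, so that $\xi_{-1}<\xi_0<\cdots<\xi_a$ and $\tau(\xi_r)=2^{-\xi_{r-1}}$. By \ref{A3}, $|c_r|\le L2^{-\xi_{r-1}}$.

First, every test functional satisfies
\begin{equation}\label{defect bound}
|R(f)|\le3L2^{-\ell(f)}.
\end{equation}
Indeed, if this holds at the nodes below $\ga$, then $|R(f_r)|\le3L2^{-\xi_{r-1}}$ by \ref{A2}, and \eqref{defect} gives $|R(e_\ga^*)|\le(2+3/16)L2^{-h}$.

In particular, $M=\sup_f|R(f)|$ is finite. Now split the terms of \eqref{defect} at $N$. Those with $\xi_r\le N$ vanish. By \eqref{defect bound}, those with $\xi_{r-1}\ge N$ contribute at most $2(1+3/16)L2^{-N}$ in total. At most one value of $r$ remains, and it contributes at most $2\|\phi\|_\infty+M/16$. Therefore
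\[
M\le2\|\phi\|_\infty+\frac{19}{8}L2^{-N}+\frac{M}{16}.
\]
It follows that $M\le3\|\phi\|_{(N)}$ and $\|\hat\phi x\|\le\|\phi\|_\infty+M\le4\|\phi\|_{(N)}$.
\end{proof}

Write $[T]$ for the class of an operator $T$ in $\Cal(\X)$. In the next proof, the lower estimate and the final series are as in \cite[Sections 4 and 5]{M}.

\begin{prop}\label{embedding}
There is an equivalent norm $\trn{\cdot}$ on $\X$ for which $\phi\mapsto[\hat\phi]$ extends to an isometric unital homomorphism $\Psi:C(K)\to\Cal(\X,\trn{\cdot})$. Every class in the range of $\Psi$ contains a diagonal operator.
\end{prop}

\begin{proof}
The set $\mathcal{S}=\{\hat\phi Q_N:N\in\N_0,\ \|\phi\|_{(N)}\le1\}$ contains $I$ and is bounded by $12$. It is a semigroup, since for $M\le N$
\[
(\hat\phi Q_M)(\hat\psi Q_N)=(\hat\psi Q_N)(\hat\phi Q_M)=\widehat{\phi\psi}\,Q_N,
\qquad\|\phi\psi\|_{(N)}\le\|\phi\|_{(M)}\|\psi\|_{(N)}.
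\]
Thus $\trn{x}=\sup_{S\in\mathcal{S}}\|Sx\|$ is an equivalent norm in which every member of $\mathcal{S}$ is a contraction. Hence
\[
\trn{[\hat\phi]}\le\inf_N\trn{\hat\phi Q_N}\le\inf_N\|\phi\|_{(N)}=\|\phi\|_\infty.
\]
For $t\in K_0$, the operator $\hat\phi$ equals $\phi(t)I$ on the infinite dimensional span of $\{d_\ga:\kappa(\ga)=t\}$. No compact operator is bounded below there, so $\trn{[\hat\phi]}\ge|\phi(t)|$. The unital homomorphism $\phi\mapsto[\hat\phi]$ is therefore isometric. It extends to $C(K)$ because the Lipschitz functions are dense.

Finally, write $\phi\in C(K)$ as $\sum_k\phi_k$, with each $\phi_k$ Lipschitz and $\sum_k\|\phi_k\|_\infty<\infty$. Choose $N_k$ so that $\sum_k\|\phi_k\|_{(N_k)}<\infty$. Then $\sum_k\hat\phi_kQ_{N_k}$ converges in norm to a diagonal operator in the class $\Psi(\phi)$.
\end{proof}

\section{Consequences of the conditional structure of $\X$}\label{impact}

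The coding in \ref{A2} has not been used yet. It is responsible for the following two theorems, which are proved in Section \ref{operators}. Say that a sequence of nodes $(\ga_k)$ \emph{approaches} $t\in K$ if $h(\ga_k)\to\infty$ and $\kappa(\ga_k)\to t$. Every $t$ is approached by a sequence of distinct roots.

\begin{thm}\label{symbol}
For every $T\in\mathcal{L}(\X)$ there is $\varphi_T\in C(K)$ such that $d_{\ga_k}^*(Td_{\ga_k})\to\varphi_T(t)$ whenever $(\ga_k)$ approaches $t$.
\end{thm}

\begin{thm}\label{kernel}
The operators $T\in\mathcal{L}(\X)$ with $\varphi_T=0$ are exactly the compact ones.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The map $T\mapsto\varphi_T$ is linear and $\|\varphi_T\|_\infty\le6\|T\|$. By Theorem \ref{kernel} it induces a bounded injection $\Phi:\Cal(\X)\to C(K)$. For Lipschitz $\phi$ one has $\varphi_{\hat\phi}=\phi$, so $\Phi\Psi$ is the identity of $C(K)$. As $\Phi$ is injective, $\Psi$ is onto. Proposition \ref{embedding} now gives (a), (b), and (c).

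To see that the basis is conditional, let distinct nodes $\ga_k$ approach some $t$. If the basis were unconditional, the basis projection onto $\{\ga_{2k}:k\in\N\}$ would be bounded. Its diagonal entries do not converge along $(\ga_k)$, contrary to Theorem \ref{symbol}.
\end{proof}

\section{Rapidly increasing sequences and exact vectors}\label{estimates}

\subsection{The upper estimates}
The following lemma takes the place of the basic inequality.

\begin{lem}\label{cut}
Let $x\in\X$ with $x>q$, and assume that $|f(x)|\le\delta$ for every test functional $f$ with $\ell(f)>q$. Then every node $\ga$ of index $h$ satisfies
\[
|x(\ga)|\le\frac{\|x\|}{m_h}+2n_h\delta.
\]
\end{lem}

\begin{proof}
The hypotheses give $|d_\eta^*(x)|\le\delta$ for all $\eta$. In \eqref{eval}, $f_r(x)=0$ if $\xi_r\le q$, and $|f_r(x)|\le\delta$ if $\xi_{r-1}\ge q$, by \ref{A2}. At most one $r$ remains, and for it $|f_r(x)|\le\max\{\delta,\|x\|\}$. Hence
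\[
|x(\ga)|\le(n_h+1)\delta+\frac{n_h\delta+\|x\|}{m_h}\le\frac{\|x\|}{m_h}+2n_h\delta.\qedhere
\]
\end{proof}

\begin{dfn}
Let $x$ be a finitely supported vector with $\|x\|\le1$.
\begin{enumerate}[label=(\roman*),leftmargin=24pt]
\item For $p\in\N_0$, write $x\in B_p$ if $x>p$ and $|x(\ga)|\le1/m_{h(\ga)}$ whenever $h(\ga)\le p$.
\item For $j\in\N$, call $x$ \emph{$j$-exact} if $|d_\ga^*(x)|\le1/m_j$ for all $\ga$, and
\[
|x(\ga)|\le1/m_{\min\{h(\ga),j\}}\quad\text{whenever }h(\ga)\ne j.
\]
\end{enumerate}
A sequence $(x_k)$ is a \emph{rapidly increasing sequence} (RIS) if there is $C>0$ such that, for every $p$, $x_k\in CB_p$ for all large $k$.
\end{dfn}

The sets $B_p$ are balanced and decreasing, and subsequences of RISs are RISs. A $j$-exact vector $x>p$ belongs to $B_p$ if $p<j$.

\begin{exa}\label{basis RIS}
By Lemma \ref{extension}, $d_\ga\in6B_p$ whenever $p<h(\ga)$. Thus $(d_{\ga_k})$ is a RIS if $h(\ga_k)\to\infty$.
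\end{exa}

\begin{prop}\label{sum}
Let $1\le j<p_0<p_1<\cdots<p_{n_j}$ be integers. For $1\le r\le n_j$ let $x_r\in B_{p_{r-1}}$ be supported in $(p_{r-1},p_r]$, and put $x=\sum_rx_r$. Then
\begin{enumerate}[label=(\roman*),leftmargin=24pt]
\item $\|x\|\le\max\big\{7\sqrt{m_j},\ \sup_{h(\ga)=j}|x(\ga)|\big\}$, and
\item $x/(3m_j)$ is $j$-exact.
\end{enumerate}
\end{prop}

\begin{proof}
The supports are disjoint, so $|d_\ga^*(x)|\le3$ for all $\ga$. Let $\ga$ have index $h$. If $p_r\le h$ then $x_r(\ga)=0$, because $e_\ga^*>h$. If $p_{r-1}\ge h$ then $|x_r(\ga)|\le1/m_h$. At most one $r$ remains, so
\begin{equation}\label{high}
|x(\ga)|\le1+n_j/m_h.
\end{equation}
For $h>j$ this is at most $2$. Therefore Lemma \ref{cut} applies with $q=p_0$ and $\delta=3$, and gives
\begin{equation}\label{low}
|x(\ga)|\le\|x\|/m_h+6n_h.
\end{equation}
For $h<j$ one has $n_h\le\sqrt{m_j}$. Thus $|x(\ga)|\le\|x\|/16+6\sqrt{m_j}$ whenever $h\ne j$, and (i) follows.

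By (i) and \eqref{high}, $\|x\|\le\max\{7\sqrt{m_j},1+m_j\}\le2m_j$. If $h<j$ then $6n_h\le m_h^3\le m_j/m_h$, so \eqref{low} gives $|x(\ga)|\le3m_j/m_h$. Together with the bounds already found for $h>j$ and for $d_\ga^*(x)$, this proves (ii).
\end{proof}

\subsection{A criterion for compactness}
The next argument is that of \cite[Proposition 5.11]{AH}. It is where the $\mathscr{L}_\infty$-structure is exploited.

\begin{prop}\label{criterion}
Let $S$ be a bounded operator from $\X$ to a Banach space. If $\|Sx_k\|\to0$ for every RIS $(x_k)$, then $\|SQ_q\|\to0$. In particular, $S$ is compact.
\end{prop}

\begin{proof}
Otherwise there are $\e>0$ and vectors $x_k$, supported in finite intervals $(k,q_k]$, with $\|x_k\|\le1$ and $\|Sx_k\|\ge\e$. Let $\chi_N$ be the indicator of the nodes of index at most $N$. Using pointwise products, write $x_k=y_k^N+z_k^N$, where
\[
y_k^N=P_{q_k}(\chi_Nx_k),\qquad z_k^N=P_{q_k}\big((1-\chi_N)x_k\big).
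\]
Both vectors vanish on $[1,k]$. By Lemma \ref{extension},
\[
y_k^N\in6m_NB_k\qquad\text{and}\qquad z_k^N\in6B_{\min\{k,N\}}.
\]
For fixed $N$, $(y_k^N)_k$ is a RIS, so there is $k(N)\ge N$ with $\|Sy_{k(N)}^N\|<1/N$. The sequence $(z_{k(N)}^N)_N$ is a RIS as well. Hence $\|Sx_{k(N)}\|\to0$, a contradiction.
\end{proof}

\begin{cor}\label{shrinking}
Every RIS is weakly null, and the basis of $\X$ is shrinking, i.e., $\|x^*Q_q\|\to0$ for all $x^*\in\X^*$.
\end{cor}

\begin{proof}
If some RIS were not weakly null, there would be $x^*\in\X^*$ such that every $B_p$ contains a vector $x$ with $x^*(x)\ge1$. For any $j\in\N$, choose $n_j$ such vectors successively as in Proposition \ref{sum}. Their sum shows that $m_j^2\le3m_j\|x^*\|$, which fails for large $j$. For the second claim, apply Proposition \ref{criterion} to $S=x^*$.
\end{proof}

\section{Arbitrary operators on $\X$}\label{operators}

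\subsection{Detection by test functionals of high level}
The following corresponds to \cite[Proposition 7.1]{M}. Here it is another consequence of Lemma \ref{cut}.

\begin{lem}\label{detect}
Let $(y_k)$ be weakly null in $\X$ but not norm null. After passing to a subsequence, there are test functionals $f_k$ with $\ell(f_k)\to\infty$ and $\inf_k|f_k(y_k)|>0$.
\end{lem}

\begin{proof}
Put $M=\limsup_k\|y_k\|\in(0,\infty)$ and
\[
\delta_q=\limsup_k\ \sup_{\ell(f)>q}|f(y_k)|.
\]
It suffices to show that the decreasing sequence $(\delta_q)$ does not tend to zero. Fix $p$ and $q$, and note that $\|y_k-Q_qy_k\|\to0$. If $h(\ga)>p$, then $e_\ga^*$ has level above $p$. If $h(\ga)\le p$, apply Lemma \ref{cut} to $Q_qy_k$. This yields
\[
M\le\max\{\delta_p,\ M/16+2n_p\delta_q\}.
\]
If $\delta_q\to0$, then letting first $q\to\infty$ and then $p\to\infty$ gives $M\le M/16$, which is false.
\end{proof}

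\subsection{Building nodes}
The next lemma will be used twice, once with an even index and once with an odd one.

\begin{lem}\label{builder}
Let $T\in\mathcal{L}(\X)$, $t\in K$, and $j,p\in\N$. For each node $\xi$ of index $j$, let $\mathcal{P}_\xi$ be a set of pairs $(x,f)$, where $x\in B_\xi$ and $f$ is a test functional such that $(\xi,f)$ satisfies \ref{A2}. Assume that, for every $q$, each $\mathcal{P}_\xi$ contains a pair with
\begin{equation}\label{far}
x>q,\qquad f>q,\qquad\rho(\kappa(f),t)<2^{-q}.
\end{equation}
Then there are a node $\zeta$ of index $j$ and age $n_j$, with analysis $(\xi_r,f_r)$, and vectors $x_1,\ldots,x_{n_j}$ such that
\begin{enumerate}[label=(\roman*),leftmargin=26pt]
\item $\xi_0>p$ and $\rho(\kappa(\zeta),t)<2^{-p}$,
\item $(x_r,f_r)\in\mathcal{P}_{\xi_{r-1}}$ and $\supp(x_r)\subset(\xi_{r-1},\xi_r)$ for all $r$, and
\item the vector $w=\sum_rx_r$ satisfies
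\[
w(\zeta)=\frac1{m_j}\sum_rf_r(x_r),\qquad
\Big|(Tw)(\zeta)-\frac1{m_j}\sum_rf_r(Tx_r)\Big|\le1.
\]
\end{enumerate}
In particular, Proposition \ref{sum} applies to $w$, with $p_r=\xi_r$.
\end{lem}

\begin{proof}
Put $\e=1/(3n_j)$, $w_0=0$, and $w_r=x_1+\cdots+x_r$. The nodes are chosen recursively so that $\rho(\kappa(\xi_r),t)<\tau(\xi_r)$. Begin with a root $\xi_0>p$ of index $j$ whose location is at distance less than $2^{-j}$ from $t$.

Suppose $\xi=\xi_{r-1}$ and $w_{r-1}$ have been chosen, where $r\le n_j$. Take $(x_r,f_r)\in\mathcal{P}_\xi$ satisfying \eqref{far}. If $q$ is large enough, then
\[
\rho(\kappa(f_r),\kappa(\xi))<\tau(\xi),\qquad\rho(\kappa(f_r),t)<2^{-\xi},
\]
and, since $(d_\ga)$ is a shrinking basis,
\[
|(Tx_r)(\xi)|\le\|e_\xi^*TQ_q\|<\e,\qquad|f_r(Tw_{r-1})|\le3\|Q_qTw_{r-1}\|<\e.
\]
The pair $(\xi,f_r)$ is admissible, so it is the data of infinitely many nodes. Since $d_\ga^*(Tw_r)\to0$ as $\ga\to\infty$, one of them, $\xi_r$, lies beyond $\supp(x_r)$ and has $|d_{\xi_r}^*(Tw_r)|<\e$. It satisfies $\rho(\kappa(\xi_r),t)<2^{-\xi}=\tau(\xi_r)$, as required. By \eqref{step},
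\[
\Big|(Tw_r)(\xi_r)-(Tw_{r-1})(\xi_{r-1})-\frac1{m_j}f_r(Tx_r)\Big|<3\e.
\]
Put $\zeta=\xi_{n_j}$. Then (i) and (ii) hold, and summing over $r$ gives the inequality in (iii). The equality in (iii) follows from (ii) and Proposition \ref{analysis}.
\end{proof}

\subsection{Operators are locally scalar}
A sequence $(g_k)$ of test functionals is a \emph{test sequence at $t$} if $\ell(g_k)\to\infty$ and $\kappa(g_k)\to t$. The alternation in the next proof is applied to basis vectors in \cite[Section 7]{M}, to obtain continuity of the diagonal. Alternating basis vectors with an arbitrary RIS controls the whole operator at once.

\begin{prop}\label{local scalar}
For every $T\in\mathcal{L}(\X)$ and $t\in K$ there is a scalar $\lambda$ such that
\[
g_k(Tu_k)-\lambda g_k(u_k)\to0
\]
for every RIS $(u_k)$ and every test sequence $(g_k)$ at $t$.
\end{prop}

\begin{proof}
Choose nodes $\ga_k$ approaching $t$ for which $d_{\ga_k}^*(Td_{\ga_k})$ converges, and let $\lambda$ be the limit. Replacing $T$ by $T-\lambda I$, assume $\lambda=0$. Let $(u_k)$ and $(g_k)$ be as in the statement. By passing to subsequences, it suffices to prove that if
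\[
g_k(u_k)\to\alpha\qquad\text{and}\qquad g_k(Tu_k)\to\beta,
\]
then $\beta=0$. Put $u_k'=-\alpha d_{\ga_k}$ and $g_k'=d_{\ga_k}^*$. Then $(u'_k)$ is a RIS by Example \ref{basis RIS}, $(g_k')$ is a test sequence at $t$, and
\[
g_k'(u_k')\to-\alpha,\qquad g_k'(Tu_k')\to0.
\]
After multiplying $u_k$, $u_k'$, $\alpha$, and $\beta$ by one small positive constant, it may be assumed that each $B_p$ contains $u_k$ and $u_k'$ for all large $k$.

\medskip
\noindent\textbf{Step 1:} For every even $j\ge2$ and every $p\in\N$ there are a $j$-exact vector $z>p$ and a node $\eta$ of index $j$, with $e_\eta^*>p$ and $\rho(\kappa(\eta),t)<2^{-p}$, such that
\begin{equation}\label{pair}
|z(\eta)|\le1/m_j\qquad\text{and}\qquad|(Tz)(\eta)-\beta/6|\le1/m_j.
\end{equation}

For $\xi$ of index $j$, let $\mathcal{P}_\xi$ be a tail of the sequence $(u_k,g_k)$ if $\age(\xi)$ is even, and a tail of $(u_k',g_k')$ if $\age(\xi)$ is odd. Start the tail so late that each of its pairs $(x,f)$ has $x\in B_\xi$ and $\ell(f)>\xi$, and that $f(x)$ and $f(Tx)$ are within $1/m_j$ of their limits. Lemma \ref{builder} gives $w$ and $\zeta$. Each of the two sequences supplies $n_j/2$ of the pairs $(x_r,f_r)$. Since $n_j=m_j^2$,
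\[
|w(\zeta)|\le1\qquad\text{and}\qquad|(Tw)(\zeta)-m_j\beta/2|\le2.
\]
By Proposition \ref{sum} (ii), $z=w/(3m_j)$ and $\eta=\zeta$ are as required.

\medskip
\noindent\textbf{Step 2:} For every odd $j$ there is $w\in\X$ with
\[
\|w\|\le7\sqrt{m_j}\qquad\text{and}\qquad\|Tw\|\ge m_j|\beta|/6-2.
\]

Put $n=n_j$. For $\xi$ of index $j$, let $\mathcal{P}_\xi$ consist of the pairs $(z,e_\eta^*)$ given by Step 1 for the even index $2\xi$ and all $p\ge\xi$. These satisfy $z\in B_\xi$ and \ref{A2}. Lemma \ref{builder} gives a node $\zeta$ with analysis $(\xi_r,e_{\eta_r}^*)$ and a vector $w=\sum_{r=1}^nz_r$, where $z_r$ is $2\xi_{r-1}$-exact. Every node $\xi$ of index $j$ exceeds $j$, so
\begin{equation}\label{small}
1/m_{2\xi}\le1/m_{j+1}=n^{-2}.
\end{equation}
In particular, \eqref{pair} gives $|z_r(\eta_r)|\le n^{-2}$ and $|(Tz_r)(\eta_r)-\beta/6|\le n^{-2}$. By Lemma \ref{builder} (iii), $|(Tw)(\zeta)|\ge m_j|\beta|/6-2$.

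For the upper estimate, by Proposition \ref{sum} (i) it suffices to show $|w(\ga)|\le1$ for every node $\ga$ of index $j$. Let $\ga$ have age $a\le n$. By \ref{A2} its analysis has the form $(\xi_s',e_{\eta_s'}^*)$, with $h(\eta_s')=2\xi_{s-1}'$. The claim is that
\begin{equation}\label{cross}
|z_r(\eta_s')|\le n^{-2}\quad\text{for all pairs $(r,s)$ with at most one exception.}
\end{equation}
If $\xi_{s-1}'\ne\xi_{r-1}$, the bound follows from the exactness of $z_r$ and \eqref{small}. If $\xi_{s-1}'=\xi_{r-1}$, comparing ages gives $r=s$. Let $s_0$ be the largest $s$ for which this happens, if there is one. A node determines its analysis, so $\eta_s'=\eta_s$ for $s<s_0$, and for these $s$ one has $|z_s(\eta_s')|\le n^{-2}$. Only $(s_0,s_0)$ is left, which proves \eqref{cross}.

The exceptional term is at most $1$, so $\sum_{r,s}|z_r(\eta_s')|\le2$. Also $|d_\eta^*(w)|\le n^{-2}$ for all $\eta$, by exactness and the disjointness of the supports. Now \eqref{eval} gives
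\[
|w(\ga)|\le\frac{n+1}{n^2}+\frac2{m_j}\le1.
\]

\medskip
By Step 2, $m_j|\beta|/6-2\le7\sqrt{m_j}\,\|T\|$ for every odd $j$. Hence $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symbol}]
Let $\varphi_T(t)$ be the scalar given by Proposition \ref{local scalar}. If $(\ga_k)$ approaches $t$, apply that proposition to $u_k=d_{\ga_k}$ and $g_k=d_{\ga_k}^*$ to obtain $d_{\ga_k}^*(Td_{\ga_k})\to\varphi_T(t)$.

For continuity, let $t_k\to t$. By what was just shown, there are nodes $\ga_k$ with
\[
h(\ga_k)>k,\qquad\rho(\kappa(\ga_k),t_k)<1/k,\qquad|d_{\ga_k}^*(Td_{\ga_k})-\varphi_T(t_k)|<1/k.
\]
They approach $t$, so $\varphi_T(t_k)\to\varphi_T(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
If $(\ga_k)$ approaches $t$, then $(d_{\ga_k})$ is a RIS and thus weakly null. Hence $\varphi_T=0$ for compact $T$.

If $T$ is not compact, Proposition \ref{criterion} gives a RIS $(u_k)$ for which the weakly null sequence $(Tu_k)$ is not norm null. By Lemma \ref{detect} and the compactness of $K$, after passing to a subsequence there is a test sequence $(g_k)$ at some $t\in K$ with $\inf_k|g_k(Tu_k)|>0$. Proposition \ref{local scalar} then forces $\varphi_T(t)\ne0$.
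\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Further properties of $\X$}\label{extra}

The argument includes a short solution of the scalar-plus-compact problem, first solved in \cite{AH}.

\begin{cor}
The dual of $\X$ is isomorphic to $\ell_1$. If $K$ is a singleton, every bounded operator on $\X$ is a compact perturbation of a multiple of the identity.
\end{cor}

\begin{proof}
By Lemma \ref{extension} (i), $(e_\ga^*)$ is $2$-equivalent in $\X^*$ to the unit vector basis of $\ell_1$. It has the same linear span as $(d_\ga^*)$, and this span is dense by Corollary \ref{shrinking}. The second claim is Theorem \ref{main} (b).
\end{proof}

\begin{rem}
The space $\X$ is not claimed to be isomorphic to the space of \cite{M} or, for a singleton $K$, to that of \cite{AH}. Those papers also study hereditary indecomposability and unconditional basic sequences in their spaces. These matters are not part of Theorem \ref{main} and have not been examined here.
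\end{rem}

\end{document}
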